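\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Read norms and the Radon-Nikod\'{y}m property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex Banach space with separable dual admits an equivalent norm whose set of norm-attaining functionals contains no two-dimensional subspace (a Read norm) if and only if it fails the Radon-Nikod\'{y}m property. The same condition characterizes the existence of an equivalent norm without proximinal subspaces of codimension two. For real spaces, both statements hold with three in place of two. The construction works in every separable space having a subspace with separable dual which fails the Radon-Nikod\'{y}m property. In particular, it works in the predual of the James tree space, which does not contain $c_0$. We also show that the norm-attaining functionals of this space span its dual under every equivalent norm, which answers in the negative a question of Kadets, L\'{o}pez, Mart\'{\i}n, and Werner.
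\end{abstract}

\subjclass[2020]{Primary 46B03; Secondary 46B20, 46B22, 41A65}
\keywords{Norm-attaining functionals, Read norms, proximinal subspaces, lineability, Radon-Nikod\'{y}m property}

\maketitle

\section{Introduction}

Which Banach spaces can be renormed so that their norm-attaining functionals have no linear structure? In 2017, V.~Kadets, G.~L\'{o}pez, M.~Mart\'{\i}n, and D.~Werner asked whether, among separable spaces, reflexivity is the only obstruction \cite[Problem~5.1]{KLMW}:
\begin{verse}
Is there an equivalent Read norm on every\\ separable non-reflexive Banach space?
\end{verse}

Here a norm on $X$ is called a \emph{Read norm} if the set $\NA(X)$ of its norm-attaining functionals contains no two-dimensional subspace. The notion comes from best approximation. A closed subspace $Z$ of $X$ is \emph{proximinal} when each point of $X$ has a nearest point in $Z$. If such a $Z$ has finite codimension, then $Z^\perp\subset\NA(X)$, since an element of $Z^\perp$ attains its norm at a norm-one coset, and that coset contains a norm-one vector. So a space with a Read norm has no proximinal subspace of finite codimension greater than one. C.~J.~Read \cite{Read} found a norm on $c_0$ with this last property, solving a problem of I.~Singer \cite[Problem~2.1]{Singer}. M.~Rmoutil \cite{Rmoutil} then proved that it is a Read norm, solving a problem of G.~Godefroy \cite[Problem~III]{Godefroy}.

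The most general existence result that we know in the literature is \cite[Theorem~3.1]{KLMW}: a real space $X$ has an equivalent Read norm if the linear span of $\NA(X)$ is \emph{weak-star modest}, that is, if it meets some separable weak-star dense operator range only at zero. After a preliminary renorming, this applies to the subspaces of $\ell_\infty$ which contain $c_0$. On the same spaces, M.~Mart\'{\i}n \cite{Martin} prescribed any finite value for the largest dimension of a subspace of $\NA(X)$. As far as we are aware, every published example in which $\NA(X)$ is not \emph{lineable} (i.e.\ contains no infinite-dimensional subspace) has a copy of $c_0$. In the other direction, P.~Bandyopadhyay and G.~Godefroy \cite{BG} showed that $\NA(X)$ spans $X^*$ when $X$ has the Radon-Nikod\'{y}m property (RNP), so the method of \cite{KLMW} is not available for such spaces. This led to a second question \cite[Problem~5.4]{KLMW}:
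\begin{verse}
If $X$ fails the RNP and $X^*$ is weak-star separable, can $X$ be renormed\\ so that the linear span of $\NA(X)$ is weak-star modest?
\end{verse}

The main result of this paper, proved in section~\ref{sec:construction}, is a construction which needs neither $c_0$ nor modesty. Suppose that $X$ is separable and has a subspace with separable dual which fails the RNP. If $X$ is complex, we build an equivalent Read norm on it. If $X$ is real, we build an equivalent norm for which $\NA(X)$ contains no three-dimensional subspace. We have not been able to replace three by two in the real case.

In section~\ref{sec:dual} we deduce that, among infinite-dimensional spaces with separable dual, the dividing line is the RNP rather than reflexivity. Such a space, real or complex, can be renormed so that $\NA(X)$ is not lineable exactly when it fails the RNP, and in the complex case this is also equivalent to having a Read norm. The part of this characterization not contained in section~\ref{sec:construction} is a short consequence of a theorem of N.~Ghoussoub and B.~Maurey \cite{GM}.

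Section~\ref{sec:span} answers the second question in the negative. We show that in a space with the convex point of continuity property, every functional is a difference of two norm-attaining ones. Hence the predual of the James tree space, to which our construction applies, is out of the reach of the method of \cite{KLMW} under every renorming.

The idea of the construction is as follows. By a theorem of W.~Schachermayer, A.~Sersouri, and E.~Werner \cite{SSW}, there is a weak-star compact convex set $K\subset X^{**}$ whose extreme points are far from $X$. Our dual norm is a maximum of convex functions indexed by the product of $K$ and the Cantor set, and a functional at which this maximum is reached only once does not attain its norm. The task is then to prevent two parts of the index set from being tied on an open subset of a finite-dimensional subspace of $X^*$. We do it by adding terms whose slopes, near a single point, run through a dense set of functions on the Cantor set. One of these functions forces the two parts to have different slopes. This takes two real parameters, one to measure the slope and one to list the functions. There is room for them in the complex projective line and in the real projective plane, but not in the real projective line. From Read's construction we borrow the device of summing, with rapidly decreasing weights, over a dense family whose members are repeated infinitely often.

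\subsection{Notation and terminology}

Banach spaces are over $\K=\R$ or $\K=\C$, and dimensions are taken over $\K$. Throughout the paper,
$$
d=2 \ \text{ if } \K=\C, \qquad d=3 \ \text{ if } \K=\R.
$$
We write $|\cdot|$ for the Euclidean norm of $\K^d$ and $e_1,e_2$ for its first two unit vectors. The closed unit ball of $X$ is $B_X$, and $X$ is regarded as a subspace of $X^{**}$. The Cantor set is $\Delta=\{0,1\}^{\N}$. Convexity and differentiability always refer to the real structure, and a \emph{cone} is a set invariant under multiplication by positive numbers.

If $\varphi$ is a convex function, $\varphi'(v;h)$ is its right derivative at $v$ in the direction $h$. For a function of several variables, the prime refers to the last one. We will use the classical formula of Danskin \cite{Danskin} and Valadier \cite{Valadier} for the derivative of a maximum, whose short proof we include.

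\begin{lemma}\label{lemma:max}
Let $\Omega$ be a compact metrizable space, $V$ a normed space, and $F\colon\Omega\times V\longrightarrow\R$ a continuous function which is convex in the second variable. Put $\varphi(v)=\max_{\omega}F(\omega,v)$, and let $M(v)$ be the set where this maximum is attained.
\begin{itemize}
\item[(a)] $\varphi$ is continuous. If $v_j\to v$ and $\omega_j\in M(v_j)$, then all cluster points of $(\omega_j)$ belong to $M(v)$.
\item[(b)] $\varphi'(v;h)=\max\{F'(\omega,v;h)\colon \omega\in M(v)\}$ for all $v,h\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (a) follows from compactness, and clearly $\varphi'(v;h)\geq F'(\omega,v;h)$ for $\omega\in M(v)$. Take $t_j\downarrow 0$ and $\omega_j\in M(v+t_jh)$ converging to some $\omega\in M(v)$. For $t\geq t_j$, convexity gives
$$
\varphi'(v;h)\leq \frac{F(\omega_j,v+t_jh)-F(\omega_j,v)}{t_j}\leq \frac{F(\omega_j,v+th)-F(\omega_j,v)}{t}.
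$$
Letting $j\to\infty$ and then $t\downarrow0$, we get $\varphi'(v;h)\leq F'(\omega,v;h)$.
\end{proof}

\section{Read norms without copies of $c_0$}\label{sec:construction}

This section is devoted to the following theorem.

\begin{theorem}\label{theorem:main}
Let $X$ be a separable Banach space containing a closed subspace $Y$ such that $Y^*$ is separable and $Y$ fails the RNP. Then there is an equivalent norm on $X$ for which $\NA(X)\cap E$ is meager in $E$ for every $d$-dimensional subspace $E$ of $X^*$. In particular, for this norm,
\begin{itemize}
\item[(a)] $\NA(X)$ contains no subspace of dimension $d$;
\item[(b)] $X$ has no proximinal subspace of finite codimension $n\geq d$.
\end{itemize}
\end{theorem}

We fix such $X$ and $Y$ until the end of the proof, and $\|\cdot\|$ always denotes the original norm. Three lemmas are needed to define the new one. The first is the only place where $Y$ is used.

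\begin{lemma}\label{lemma:K}
There is a non-empty absolutely convex set $C\subset B_X$ whose weak-star closure $K$ in $X^{**}$ has the following properties:
\begin{itemize}
\item[(a)] some countable subset of $X^*$ separates the points of $K$;
\item[(b)] $\dist(z,X)\geq 1/4$ for every extreme point $z$ of $K$.
\end{itemize}
\end{lemma}

\begin{proof}
The main theorem of \cite{SSW} says that if a separable real Banach space fails the RNP and $\varepsilon>0$, then its unit ball contains a non-empty symmetric closed convex set such that every extreme point of its weak-star closure in the bidual has distance greater than $1-\varepsilon$ from the space. Apply this to the real space underlying $Y$ with $\varepsilon=1/2$, and call the set $C_0$ and its closure $K_0\subset Y^{**}\equiv Y^{\perp\perp}$. Let $C$ be the absolutely convex hull of $C_0$. As $K\subset Y^{\perp\perp}$, we get (a) by extending to $X$ the terms of a dense sequence in $Y^*$.

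The set $K$ is the weak-star closed convex hull of the compact set $\{\zeta z\colon |\zeta|=1,\ z\in K_0\}$. By Milman's theorem, an extreme point $z$ of $K$ has the form $\zeta z_0$ with $|\zeta|=1$ and $z_0\in K_0$. Then $z_0$ is extreme in $K$, hence in $K_0$, and so $\dist(z,Y)>1/2$. For $x\in X$ we have $\dist(x,Y)\leq\|x-z\|$, because $z$ vanishes on $Y^\perp$. Thus $\dist(z,Y)\leq2\|x-z\|$, which gives (b).
\end{proof}

The second lemma provides the building block, and its item (d) is the key to the proof.

\begin{lemma}\label{lemma:block}
There are a constant $c>0$ and a continuous function $G\colon\Delta\times\K^d\longrightarrow\R$ such that:
\begin{itemize}
\item[(a)] each $G(\xi,\cdot)$ is a seminorm, $G(\xi,\theta)\leq2|\theta|$, and $G(\xi,\theta)=|\theta|$ for $\theta\in\K e_1$;
\item[(b)] if $\xi$ and $\xi'$ differ only in the $n$-th coordinate, then
$$|G(\xi,\theta)-G(\xi',\theta)|\leq4^{1-n}|\theta|;$$
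\item[(c)] for each $v\in\K^d$, the function $(\xi,\theta)\longmapsto G'(\xi,\theta;v)$ is continuous on $\Delta\times(\K^d\setminus\K e_1)$;
\item[(d)] for each locally constant $u\colon\Delta\longrightarrow[0,1]\cap\Q$, there are points $\theta$ arbitrarily close to $e_1$ such that
$$G'(\xi,\theta;e_2)=c\,u(\xi)\qquad\text{for all }\xi\in\Delta.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the real Banach space of those $h\colon\K^d\longrightarrow\R$ which are $C^2$ away from the origin and satisfy $h(\alpha\theta)=|\alpha|h(\theta)$ for all $\alpha\in\K$, with the norm
$$
\|h\|_{\mathcal H}=\max_{|\theta|=1}\bigl(|h(\theta)|+\|Dh(\theta)\|+\|D^2h(\theta)\|\bigr).
$$
If $\|h\|_{\mathcal H}\leq1$, then $|\cdot|+h$ is a seminorm. Indeed, at a unit vector $\theta$ the Hessian of $|\cdot|$ is the projection onto the real orthogonal complement of $\theta$, while the Hessian of $h$ is symmetric, has norm at most one, and vanishes on $\theta$ by homogeneity. So $|\cdot|+h$ is convex on every segment missing the origin and, by continuity, on all segments.

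Write the points of $\K^d$ as $(\alpha,y)$ with $\alpha\in\K$ and $y\in\K^{d-1}$, and identify $\K^{d-1}$ with $\R^2$ in the usual way. Take a compactly supported smooth $\psi\colon\R^2\longrightarrow\R$ with $\psi(s,t)=s$ whenever $s^2+t^2\leq4$. Define $\lambda\in\mathcal H$ by
$$
\lambda(\alpha,y)=c\,|\alpha|\,\psi(y/\alpha)\quad(\alpha\neq0),\qquad \lambda(0,y)=0,
$$
where $c>0$ is so small that $\|\lambda\|_{\mathcal H}\leq1/2$. For $j\in\N$, let $\theta_j=(1,0,1/j)$ in the real case and $\theta_j=(1,i/j)$ in the complex case. Then $\lambda$ vanishes on $\K e_1$ and, for small real $s$,
\begin{equation}\label{eq:theta}
\lambda(\theta_j+se_2)=cs,\qquad |\theta_j+se_2|^2=|\theta_j|^2+s^2.
\end{equation}
Every closed subset of the projective space of $\K^d$ is the zero set of a non-negative smooth function. Multiplying such functions by $|\theta|$ and by small constants, we find non-negative $\eta_j\in\mathcal H$ with $\|\eta_j\|_{\mathcal H}\leq4^{-j}$ and
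$$
\{\theta\colon\eta_j(\theta)=0\}=\K e_1\cup\bigcup\nolimits_{l\neq j}\K\theta_l.
$$
Finally, list the locally constant functions from $\Delta$ into $[0,1]\cap\Q$ as a sequence $(u_j)$, in such a way that each of them appears infinitely often and $u_j$ depends only on the first $j$ coordinates. For $\xi\in\Delta$ and $t\in[0,1]$, put
$$
h_{\xi,t}=t\lambda-\sum_{j=1}^\infty\bigl(t-u_j(\xi)\bigr)^2\eta_j,\qquad
G(\xi,\theta)=|\theta|+\max_{0\leq t\leq1}h_{\xi,t}(\theta).
$$
The map $(\xi,t)\longmapsto h_{\xi,t}\in\mathcal H$ is continuous and $\|h_{\xi,t}\|_{\mathcal H}\leq\frac12+\frac13$. This gives the continuity of $G$ and (a). Changing the $n$-th coordinate of $\xi$ only affects the terms with $j\geq n$, and (b) follows.

If $\theta\notin\K e_1$, then $\eta_j(\theta)>0$ for some $j$, so $t\longmapsto h_{\xi,t}(\theta)$ is strictly concave. Its maximum on $[0,1]$ is therefore attained at a single point $t(\xi,\theta)$, which depends continuously on $(\xi,\theta)$. By Lemma~\ref{lemma:max},
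$$
G'(\xi,\theta;v)=D\bigl(|\cdot|+h_{\xi,t}\bigr)(\theta)v\qquad\text{with } t=t(\xi,\theta),
$$
which proves (c). At $\theta_j$ we have $h_{\xi,t}(\theta_j)=-(t-u_j(\xi))^2\eta_j(\theta_j)$, so $t(\xi,\theta_j)=u_j(\xi)$. For this value of $t$ the $j$-th term of the series is identically zero, and $D\eta_l(\theta_j)=0$ for $l\neq j$, since $\eta_l$ has a minimum at $\theta_j$. Hence \eqref{eq:theta} yields $G'(\xi,\theta_j;e_2)=c\,u_j(\xi)$. As $\theta_j\to e_1$, this is (d).
\end{proof}

We will transfer the block to $X^*$ by a sequence of linear maps, and we have to keep the singular points of the different copies apart. Given a $d$-dimensional subspace $E$ of $X^*$ and a linear map $T\colon X^*\longrightarrow\K^d$, define a proper subspace of $E$ by
$$
S_E(T)=\begin{cases}
E\cap T^{-1}(\K e_1) & \text{if } T(E)\not\subset\K e_1,\\
E\cap\ker T & \text{if } T(E)=\K e_1,\\
\{0\} & \text{if } T(E)=\{0\}.
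\end{cases}
$$
For every $h\in E$,
\begin{equation}\label{eq:regular}
(\xi,f)\longmapsto G'(\xi,Tf;Th)\ \text{ is continuous on }\ \Delta\times\bigl(E\setminus S_E(T)\bigr).
\end{equation}
In the first case this is Lemma~\ref{lemma:block}.c. In the other two, $G(\xi,Tf)=|Tf|$ for all $f\in E$.

\begin{lemma}\label{lemma:maps}
There are weak-star continuous linear maps $T_k\colon X^*\longrightarrow\K^d$, with $\|T_k\|\leq1$ for $k\in\N$, having the following property. Given a $d$-dimensional subspace $E$ of $X^*$ and a non-empty open cone $O$ of $E$, there are $\beta>0$ and infinitely many $k$ such that
\begin{itemize}
\item[(a)] $T_k|_E$ is bijective and $\|(T_k|_E)^{-1}\|\leq\beta$;
\item[(b)] $(T_k|_E)^{-1}e_1$ belongs to $O\setminus\bigcup_{l<k}S_E(T_l)$.
\end{itemize}
\end{lemma}

\begin{proof}
The weak-star continuous linear maps from $X^*$ to $\K^d$ form a separable space. Let $(R_m)$ run through a countable dense subset of its unit ball, taking each value infinitely often. We define $(T_k)$ in finite blocks. Suppose that the first $m-1$ blocks consist of $T_1,\dots,T_N$. Choose a finite set $P$ of unit vectors of $\K^d$, any $d$ or fewer of which are linearly independent, such that every open ball of radius $1/m$ centered at a unit vector contains more than $dN$ points of $P$. This can be done by adding points one at a time outside finitely many proper subspaces. For $p\in P$, let $U_p$ be a linear isometry of $\K^d$ with $U_pp=e_1$. The $m$-th block consists of the maps $U_pR_m$, $p\in P$.

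Let $E$ and $O$ be given. Since $X$ separates the points of $E$, some value $R$ of the sequence $(R_m)$ is bijective on $E$. Put $\beta=\|(R|_E)^{-1}\|$. Consider any $m$ with $R_m=R$ which is so large that the open cone $R(O)$ contains a ball of radius $1/m$ centered at a unit vector, and let $N$ and $P$ be as above. Each of the proper subspaces $R(S_E(T_l))$, $l\leq N$, contains fewer than $d$ points of $P$, so some $p\in P\cap R(O)$ lies in none of them. Let $T_k=U_pR$ be the corresponding map of the $m$-th block. Then (a) holds, and $f_0=(T_k|_E)^{-1}e_1=(R|_E)^{-1}p$ belongs to $O$ and avoids $S_E(T_l)$ for $l\leq N$. If $N<l<k$, then $T_l=U_qR$ with $q\in P\setminus\{p\}$, so $S_E(T_l)=\K(R|_E)^{-1}q$ does not contain $f_0$ either.
\end{proof}

We can now define the norm. The set $K$ of Lemma~\ref{lemma:K} carries the weak-star topology, in which it is compact and metrizable. Let $D\subset X^*$ be a countable set which separates its points and is closed under multiplication by rational numbers, and also by $i$ in the complex case. Let $(y_m)$ be dense in $B_X$, and consider on $X^*$ the inner product norm
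$$
r(f)=\Bigl(\sum\nolimits_{m}2^{-m}|f(y_m)|^2\Bigr)^{1/2}.
$$
Choose a sequence $(g_n,x_n)$ in $D\times\{y_m\colon m\in\N\}$ in which every pair appears infinitely often and such that $\|g_n\|\leq n$. For $z\in K$, $\xi\in\Delta$, and $f\in X^*$, define
\begin{align*}
\Psi(z,\xi,f)&=\re z(f)+\sum_{n=1}^\infty2^{-n}\Bigl[\xi_n\re\bigl(z(g_n)f(x_n)\bigr)+(1-\xi_n)\,r(f)\Bigr],\\
\Phi(z,\xi,f)&=\Psi(z,\xi,f)+\sum_{k=1}^\infty\frac{1}{k!}\,G(\xi,T_kf).
\end{align*}
Both series converge uniformly on $K\times\Delta\times B_{X^*}$. So $\Phi$ is continuous on $K\times\Delta\times(X^*,\|\cdot\|)$ and is bounded by a multiple of $\|f\|$. It is affine in $z$ and sublinear in $f$, and $\Phi(z,\xi,\zeta f)=\Phi(\zeta z,\xi,f)$ when $|\zeta|=1$. Moreover, for fixed $z$ and $\xi$,
\begin{equation}\label{eq:compact}
f\longmapsto\Phi(z,\xi,f)-\re z(f)\ \text{ is weak-star continuous on bounded sets.}
\end{equation}
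For a non-empty clopen set $A\subset\Delta$, let
$$
\varphi_A(f)=\max\{\Phi(z,\xi,f)\colon (z,\xi)\in K\times A\},
$$
and let $M_A(f)$ be the set where this maximum is attained. By the properties just listed, $\varphi_\Delta$ is a continuous seminorm, so
\begin{equation}\label{eq:norm}
\nu(f)=\tfrac18\|f\|+\varphi_\Delta(f)\qquad(f\in X^*)
\end{equation}
is an equivalent norm on $X^*$. As $C$ is dense in $K$, $\varphi_\Delta$ is the supremum of the functions $\Phi(z,\xi,\cdot)$ with $z\in C$ and $\xi\in\Delta$, and these are weak-star continuous on bounded sets by \eqref{eq:compact}. Hence the unit ball of $\nu$ is weak-star closed, and $\nu$ is the dual of an equivalent norm on $X$.

The next two lemmas will show that $M_\Delta(f)$ is usually a single point. The first says that, at a maximum, $\xi$ determines $z$.

\begin{lemma}\label{lemma:coding}
Let $A\subset\Delta$ be non-empty and clopen, and let $f\in X^*\setminus\{0\}$. If $(z,\xi)$ and $(z',\xi)$ belong to $M_A(f)$, then $z=z'$.
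\end{lemma}

\begin{proof}
Suppose that $z\neq z'$. Choose $x\in\{y_m\colon m\in\N\}$ with $f(x)\neq0$, and then $g\in D$ such that the numbers $a=\re(z(g)f(x))$ and $a'=\re(z'(g)f(x))$ are different. By symmetry, we may assume $|a|\geq|a'|$, so $a\neq0$ and $a'/a<1$. Multiplying $g$ by a rational number which makes $a$ slightly greater than $r(f)>0$, we get
$$
a>r(f)+\gamma\qquad\text{and}\qquad a'<r(f)-\gamma
$$
for some $\gamma>0$. Take $n$ with $(g_n,x_n)=(g,x)$, and let $\xi'$ be obtained from $\xi$ by changing its $n$-th coordinate. By Lemma~\ref{lemma:block}.b, this changes $\sum_kG(\xi,T_kf)/k!$ by at most $8\cdot4^{-n}\|f\|$. On the other hand,
\begin{align*}
\Psi(z,\xi',f)-\Psi(z,\xi,f)&=2^{-n}\bigl(a-r(f)\bigr)>2^{-n}\gamma &&\text{if }\xi_n=0,\\
\Psi(z',\xi',f)-\Psi(z',\xi,f)&=2^{-n}\bigl(r(f)-a'\bigr)>2^{-n}\gamma &&\text{if }\xi_n=1.
\end{align*}
We may take $n$ so large that $\xi'\in A$ and $8\cdot4^{-n}\|f\|<2^{-n}\gamma$. Then $\Phi(\cdot,\cdot,f)$ exceeds $\varphi_A(f)$ at $(z,\xi')$ or at $(z',\xi')$, which is impossible.
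\end{proof}

\begin{lemma}\label{lemma:ties}
Let $A$ and $B$ be disjoint non-empty clopen subsets of $\Delta$, and let $E$ be a $d$-dimensional subspace of $X^*$. Then $\{f\in E\colon\varphi_A(f)=\varphi_B(f)\}$ is nowhere dense in $E$.
\end{lemma}

\begin{proof}
This set is a closed cone. Suppose that its interior $O$ in $E$ is non-empty. Take $\beta$ and $k$ as in Lemma~\ref{lemma:maps}, with $k$ so large that
\begin{equation}\label{eq:tail}
2\beta\sum_{l>k}\frac1{l!}<\frac{w}{10},\qquad\text{where }\ w=\frac{c}{k!}.
\end{equation}
Let $f_0,h\in E$ be given by $T_kf_0=e_1$ and $T_kh=e_2$, so that $f_0\in O$ and $\|h\|\leq\beta$. Put
$$
\Phi_0(z,\xi,f)=\Psi(z,\xi,f)+\sum_{l<k}\frac1{l!}\,G(\xi,T_lf).
$$
Each $G(\xi,T_l\,\cdot)$ is $2$-Lipschitz, so \eqref{eq:tail} gives
\begin{equation}\label{eq:split}
\Bigl|\Phi'(z,\xi,f;h)-\Phi_0'(z,\xi,f;h)-\frac1{k!}\,G'(\xi,T_kf;e_2)\Bigr|<\frac w{10}
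\end{equation}
for all $z$, $\xi$, and $f$. The function $r'(\cdot\,;h)$ is continuous away from the origin, and $f_0\notin S_E(T_l)$ for $l<k$. By \eqref{eq:regular}, there is a neighbourhood $W$ of $f_0$ in $E$ such that $\Phi_0'(z,\xi,f;h)$ is a continuous function of $(z,\xi,f)\in K\times\Delta\times W$.

By Lemma~\ref{lemma:coding} and the disjointness of $A$ and $B$, the projection to $\Delta$ is injective on the compact set $M=M_A(f_0)\cup M_B(f_0)$. It is therefore a homeomorphism of $M$ onto a closed subset of $\Delta$, and Tietze's theorem provides a continuous $s\colon\Delta\longrightarrow\R$ with
\begin{equation}\label{eq:s}
\Phi_0'(z,\xi,f_0;h)=w\,s(\xi)\qquad\text{for all }(z,\xi)\in M.
\end{equation}
Splitting $A$ and $B$ into finitely many clopen sets on which the oscillation of $s$ is less than $1/20$, we find a locally constant $u\colon\Delta\longrightarrow[0,1]\cap\Q$ such that
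\begin{equation}\label{eq:u}
\dist(s+u,\Z)<\tfrac1{10}\ \text{ on }A,\qquad
\dist\bigl(s+u,\Z+\tfrac12\bigr)<\tfrac1{10}\ \text{ on }B.
\end{equation}
As $T_k$ maps $E$ isomorphically onto $\K^d$, Lemma~\ref{lemma:block}.d gives a sequence $(f_j)$ in $O\cap W$ converging to $f_0$ and such that $G'(\xi,T_kf_j;e_2)=c\,u(\xi)$ for all $\xi$ and all $j\geq1$. Since $\varphi_A$ and $\varphi_B$ agree on $O$, we may write
$$
\varphi_A'(f_j;h)=\varphi_B'(f_j;h)=w\,t_j.
$$
By Lemma~\ref{lemma:max}.b, there is $(z_j,\xi^j)\in M_A(f_j)$ with $\Phi'(z_j,\xi^j,f_j;h)=w\,t_j$, and \eqref{eq:split} becomes
$$
\bigl|t_j-w^{-1}\Phi_0'(z_j,\xi^j,f_j;h)-u(\xi^j)\bigr|<\tfrac1{10}.
$$
All cluster points of the sequence $(z_j,\xi^j)$ lie in $M_A(f_0)$, so continuity and \eqref{eq:s} show that
$$
w^{-1}\Phi_0'(z_j,\xi^j,f_j;h)-s(\xi^j)\longrightarrow0.
$$
Together with \eqref{eq:u}, this gives $\limsup_j\dist(t_j,\Z)\leq1/5$. The same argument applied to $B$ gives $\limsup_j\dist(t_j,\Z+\frac12)\leq1/5$. The two sets are at distance $1/2$, so this is a contradiction.
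\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Give $X$ the norm whose dual is \eqref{eq:norm}, and let $E$ be a $d$-dimensional subspace of $X^*$. As $\Delta$ has only countably many clopen subsets, Lemma~\ref{lemma:ties} shows that, outside a meager subset of $E$, we have $f\neq0$ and $\varphi_A(f)\neq\varphi_B(f)$ for all disjoint non-empty clopen sets $A$ and $B$. We prove that no such $f$ attains its norm.

All points of $M_\Delta(f)$ have the same second coordinate, since otherwise we would have $\varphi_A(f)=\varphi_\Delta(f)=\varphi_B(f)$ for two disjoint clopen sets. By Lemma~\ref{lemma:coding}, $M_\Delta(f)$ is a single point $(z,\xi)$. So $z$ is the only maximum point of the affine function $\Phi(\cdot,\xi,f)$ on $K$. It is then an extreme point of $K$, and $\dist(z,X)\geq1/4$.

Suppose that $f$ attains its norm. Then there is $x\in X$ such that $\re h(x)\leq\nu(h)$ for all $h\in X^*$, with equality at $h=f$. By Lemma~\ref{lemma:max}.b and sublinearity,
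$$
\re h(x)\leq\nu'(f;h)\leq\tfrac18\|h\|+\Phi'(z,\xi,f;h)\leq\tfrac18\|h\|+\Phi(z,\xi,h)
$$
for all $h\in X^*$. By \eqref{eq:compact}, there is a finite-dimensional subspace $F$ of $X$ such that $\Phi(z,\xi,h)-\re z(h)\leq1/16$ whenever $h\in F^\perp$ and $\|h\|\leq1$. Consequently, in the original norm,
$$
\dist(z,X)\leq\dist(x-z,F)=\bigl\|(x-z)|_{F^\perp}\bigr\|\leq\tfrac18+\tfrac1{16}<\tfrac14,
$$
a contradiction. Thus $\NA(X)\cap E$ is meager in $E$, and (a) follows from Baire's theorem. Item (b) follows from (a), because the annihilator of a proximinal subspace of finite codimension is contained in $\NA(X)$.
\end{proof}

The hypothesis of the theorem holds for every separable space containing $c_0$. It also holds for spaces of a very different kind.

\begin{example}\label{example:JT}
{\slshape The predual $JT_*$ of the real James tree space does not contain $c_0$, and it has an equivalent norm with no three-dimensional subspace of norm-attaining functionals. Its complexification has an equivalent Read norm.}
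\end{example}

Indeed, $JT_*$ has separable dual, fails the RNP, and has the point of continuity property, which excludes copies of $c_0$ (see \cite{LS,BR,EW}).

The direct sum argument of \cite{Martin} turns a Read norm into a norm with any prescribed finite threshold.

\begin{corollary}
Let $X$ be a complex space as in Theorem~\ref{theorem:main} and let $n\in\N$. Then $X$ has an equivalent norm for which $n$ is both the largest dimension of a subspace of $\NA(X)$ and the largest finite codimension of a proximinal subspace.
\end{corollary}

\begin{proof}
A closed subspace $X_1$ of codimension $n-1$ satisfies the hypothesis of Theorem~\ref{theorem:main}, with $Y\cap X_1$ in place of $Y$. Give it a Read norm, and renorm $X$ as $X_1\oplus_2\C^{n-1}$. By \cite[Lemma~2.2]{Martin}, applied to the underlying real spaces, both components of a norm-attaining functional on an $\ell_2$-sum attain their norms. So a subspace of $\NA(X)$ has dimension at most $1+(n-1)$. On the other hand, if $H$ is a proximinal hyperplane of $X_1$, then $H\times\{0\}$ is proximinal of codimension $n$.
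\end{proof}

\section{Spaces with separable dual}\label{sec:dual}

When $X^*$ itself is separable, the hypothesis of Theorem~\ref{theorem:main} is also necessary.

\begin{theorem}\label{theorem:characterization}
For an infinite-dimensional Banach space $X$ with separable dual, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ fails the RNP;
\item[(b)] for some equivalent norm, $\NA(X)$ contains no $d$-dimensional subspace;
\item[(c)] for some equivalent norm, $\NA(X)$ is not lineable;
\item[(d)] for some equivalent norm, $X$ has no proximinal subspace of codimension $d$;
\item[(e)] for some equivalent norm and some $n\in\N$, $X$ has no proximinal subspace of codimension $n$.
\end{itemize}
In particular, if $X$ is complex, it admits an equivalent Read norm if and only if it fails the RNP.
\end{theorem}

We rely on the following theorem of Ghoussoub and Maurey \cite{GM} (see also \cite{CK} for this formulation). If $X$ is a separable real Banach space with the RNP, then there are a separable Banach space $V$ and an isomorphic embedding $J\colon X\longrightarrow V^*$ such that $(Jx_n)$ converges in norm whenever it converges weak-star to some $v^*\in V^*$ and $\|Jx_n\|\to\|v^*\|$. The next lemma is a version of their description of the RNP by weak-star compact convex sets, and we derive it in the form we need.

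\begin{lemma}\label{lemma:GM}
If $X$ has the RNP and $X^*$ is separable, then $B_{X^{**}}\setminus X$ is the union of a countable family $\mathcal L$ of weak-star compact convex sets, each at positive distance from $B_X$.
\end{lemma}

\begin{proof}
We may regard $X$ as a real space. Take $J$ as above, and let $P\colon X^{**}\longrightarrow V^*$ be its weak-star continuous extension. The ball $B_{X^{**}}$ is weak-star metrizable, so there is a countable family $\mathcal W$ of weak-star closed convex subsets of it which contains a neighbourhood basis at each point. Fix also a countable dense set $Q\subset X$.

For each $z\in B_{X^{**}}\setminus X$, there is $x_0\in X$ such that
\begin{equation}\label{eq:drop}
\|Pz-Jx_0\|<\liminf_{B_X\ni x\to z}\|Jx-Jx_0\|,
\end{equation}
where $x$ tends to $z$ in the weak-star topology. Indeed, if $Pz\notin J(X)$, then $x_0=0$ works by the choice of $J$. If $Pz=Jx_0$ with $x_0\in X$, then the left-hand side is zero, and the right-hand side is positive because $\liminf\|x-x_0\|\geq\|z-x_0\|>0$. Both sides of \eqref{eq:drop} are Lipschitz in $x_0$, so we may take $x_0\in Q$. Choose a rational number $a$ strictly between them, and for $W\in\mathcal W$ put
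$$
L(W,x_0,a)=\{z'\in W\colon\|Pz'-Jx_0\|\leq a\}.
$$
For some neighbourhood $W\in\mathcal W$ of $z$, this set is at positive distance from $B_X$. Otherwise we would find $x_n\in B_X$ converging weak-star to $z$ with $\limsup\|Jx_n-Jx_0\|\leq a$, against the choice of $a$. The set contains $z$, and there are only countably many sets of this form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:characterization}]
Theorem~\ref{theorem:main} shows that (a) implies (b). Clearly (b) implies (c) and (d), and (d) implies (e). It remains to see that if $X$ has the RNP then, for any given equivalent norm, $\NA(X)$ is lineable and there are proximinal subspaces of every finite codimension.

For a sequence $\mathbf f=(f_k)$ in $X^*$ and $\theta\in\K^n$, write $\mathbf f_\theta=\sum_{k\leq n}\theta_kf_k$. For $m\leq n$, let $\Theta_{m,n}=\{\theta\in\K^n\colon\theta_m=1,\ \max_k|\theta_k|\leq1\}$. For a non-empty member $L$ of the family $\mathcal L$ of Lemma~\ref{lemma:GM}, consider
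$$
U_{L,m,n}=\Bigl\{\mathbf f\in(X^*)^{\N}\colon\max_{z\in L}\re z(\mathbf f_\theta)<\|\mathbf f_\theta\|\ \text{ for all }\theta\in\Theta_{m,n}\Bigr\}.
$$
This set is open in the product of the norm topologies, since $\Theta_{m,n}$ is compact. To see that it is dense, fix $\mathbf f$, $t>0$, and $0<\delta<\dist(L,B_X)$. By compactness, there is a finite set $F\subset B_X$ with $\max_F\re\mathbf f_\theta>\|\mathbf f_\theta\|-t\delta$ for all $\theta\in\Theta_{m,n}$. The weak-star compact convex sets $\conv F$ and $L+\delta B_{X^{**}}$ are disjoint, so there is a norm-one $g\in X^*$ with $\min_F\re g>\max_L\re g+\delta$. For $\theta\in\Theta_{m,n}$ we get
$$
\max_L\re(\mathbf f_\theta+tg)\leq\|\mathbf f_\theta\|+t\max_L\re g<\max_F\re\mathbf f_\theta+t\min_F\re g\leq\|\mathbf f_\theta+tg\|.
$$
So replacing $f_m$ by $f_m+tg$ produces an element of $U_{L,m,n}$.

The linearly independent sequences also form a dense $G_\delta$ set, so by Baire's theorem one of them, say $(f_k)$, belongs to all the sets $U_{L,m,n}$. Every non-zero $f$ in its linear span is a multiple of some $\mathbf f_\theta$ with $\theta\in\Theta_{m,n}$. Hence every $z\in B_{X^{**}}$ with $z(f)=\|f\|$ belongs to $X$, and the span is contained in $\NA(X)$.

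Finally, let $Z=\bigcap_{k\leq n}\ker f_k$ and let $x\in X$ with $\dist(x,Z)=1$. By the Hahn-Banach theorem, there is $z\in B_{X^{**}}$ which agrees with $x$ on $Z^\perp$, and there is $f\in Z^\perp$ with $\|f\|=f(x)=1$. Then $z(f)=\|f\|$, so $z\in X$, and $x-z$ is a nearest point to $x$ in $Z$. Thus $Z$ is proximinal of codimension $n$.
\end{proof}

Two questions are left open. In the real case, Lemma~\ref{lemma:block}.d has no analogue on $\R^2$, because the slope of a convex function of one variable has one-sided limits. A different argument is therefore needed for planes.

\begin{problem}
Does every real Banach space with separable dual which fails the RNP admit an equivalent Read norm? Does the real space $JT_*$ admit one?
\end{problem}

The separability of $Y^*$ was used to recover $z$ from countably many binary digits in Lemma~\ref{lemma:coding}, and we do not know how to do without it.

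\begin{problem}
Can every separable Banach space $X$ which fails the RNP be renormed so that $\NA(X)$ is not lineable?
\end{problem}

\section{The linear span of the norm-attaining functionals}\label{sec:span}

A Banach space has the \emph{convex point of continuity property} (CPCP) if every non-empty closed bounded convex subset has a point at which its identity map is weak-to-norm continuous. This is an isomorphic property, implied by the point of continuity property and so by the RNP. The next theorem extends the result of \cite{BG} quoted in the introduction. The CPCP was used for a related purpose by J.~M.~Borwein, M.~Jim\'{e}nez-Sevilla, and J.~P.~Moreno \cite{BJM}, who showed that it rules out pairs of antiproximinal norms.

\begin{theorem}\label{theorem:CPCP}
If $X$ has the CPCP, then $\NA(X)-\NA(X)=X^*$.
\end{theorem}

\begin{proof}
Taking real parts, we may assume that $X$ is real. Let $q(x)=\frac12\|x\|^2$, and note that every subgradient of $q$ attains its norm. Fix $f\in X^*$ and define
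$$
\psi(y)=\inf_{x\in X}\bigl[q(x)-f(x)+q(y-x)\bigr]\qquad(y\in X).
$$
This function is convex and bounded on bounded sets, hence continuous, and it tends to infinity with $\|y\|$. So $S=\{y\colon\psi(y)\leq\psi(0)+1\}$ is closed, bounded, and convex. Let $y$ be a point of weak-to-norm continuity of $S$. We claim that the infimum defining $\psi(y)$ is attained.

A minimizing sequence is bounded, so it has a subnet $(x_\alpha)$ which converges weak-star in $X^{**}$ and for which $q(x_\alpha)$ and $q(y-x_\alpha)$ converge. The net $y_{\alpha,\beta}=y+x_\alpha-x_\beta$ converges weakly to $y$, and
$$
\psi(y_{\alpha,\beta})\leq q(x_\alpha)-f(x_\alpha)+q(y-x_\beta)\longrightarrow\psi(y)\leq\psi(0)+1.
$$
Therefore $t_{\alpha,\beta}=\max\{1,\psi(y_{\alpha,\beta})-\psi(0)\}$ tends to $1$, and $y_{\alpha,\beta}/t_{\alpha,\beta}\in S$ by convexity. By the choice of $y$, this last net converges to $y$ in norm, and so $\|x_\alpha-x_\beta\|\to0$. The limit $x$ of $(x_\alpha)$ attains the infimum, as claimed. The sum rule for subdifferentials now gives
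$$
f\in\partial q(x)-\partial q(y-x)\subset\NA(X)-\NA(X).\qedhere
$$
\end{proof}

A weak-star modest subspace of $X^*$ is proper. Applying the theorem to each renorming of the space of Example~\ref{example:JT}, we obtain the negative answer to \cite[Problem~5.4]{KLMW}.

\begin{corollary}
The real space $JT_*$ has separable dual and fails the RNP, but there is no equivalent norm on it for which the linear span of the norm-attaining functionals is weak-star modest.
\end{corollary}

\end{document}
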